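\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ttheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}

\title{A short proof of the survival criterion\\
for a branching random walk among disasters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gantert and Junk proved that a branching random walk among Poissonian
space-time disasters can survive if and only if its quenched mean population
has a strictly positive exponential growth rate. We give a short proof of this
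criterion, see Theorem~\ref{thm:main}.

In the supercritical case we apply Jensen's inequality to the logarithm of the
survival probability. The subcritical and the critical case are settled
together by counting the particles whose line of descent never ends. The proof
needs no block construction, correlation inequality or concentration estimate.
The only result about the model that we quote is Shiga's theorem, which defines
the exponent in the criterion.
\end{abstract}

\section{Introduction}

This note is about a population of particles that move on $\Z^d$ at rate
$\kappa$ and branch at rate $\lambda$, with $m$ children on average. Each site
is struck by disasters at the times of a Poisson process, and a disaster
removes every particle present there. In a typical environment, a single random
walk avoids the disasters up to time $t$ with probability
$e^{p(\kappa)t+o(t)}$, as shown by Shiga \cite{shiga}. The mean size of the
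population in that environment is therefore
$e^{(\lambda(m-1)+p(\kappa))t+o(t)}$, which suggests the following question:
\begin{center}
Is survival possible exactly when $\lambda(m-1)+p(\kappa)>0$?
\end{center}

Gantert and Junk \cite{GJ} showed that the answer is yes. Their proof has two
long parts. For a positive exponent they embed a branching process in random
environment, formed by particles that return to the origin. To control it they
prove a concentration inequality, which rests on a moment bound obtained from
stochastic orders. For exponent zero they adapt the block construction of
Bezuidenhout and Grimmett \cite{BG} and compare with oriented percolation. Both
parts have predecessors in a discrete-time model, where Comets and Yoshida
\cite{CY} treated nonzero exponents and Garet and Marchand \cite{GM} treated
exponent zero, again with blocks. We know of no earlier proof of critical
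extinction for either model that avoids such a construction.

We replace each part by a one-step inequality. The main point is the following
reason why survival forces a \emph{strictly} positive exponent. Call a particle
immortal if it has descendants at all later times. The number of immortal
particles never decreases. If survival is possible, then every particle has the
same positive chance, on average over the future environment, to leave two
immortal descendants one time unit later. So in each time unit the mean number
of immortal particles gains a fraction of the mean \emph{total} population.
Since the immortal particles are part of that population, this forces
exponential growth.

Several ingredients are borrowed. Particles with an infinite line of descent
are a classical tool for Galton--Watson processes \cite[Section I.12]{AN}. The
closest result in spirit is that of Fukushima and Yoshida \cite{FY}: for a class
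of linear systems, survival implies exponential growth, which they find along a
single open path. Our supercritical argument is related to the comparison in
\cite[Section 2.1]{CY} with the process of Smith and Wilkinson \cite{SW}, and to
the fractional linear bounds on generating functions of Agresti \cite{agresti}.
It uses Jensen's inequality as in the usual proof of superadditivity for
directed polymers \cite{CSY}. None of these results is needed below.

The rest of this section contains the model, the statement and a zero-one law.
Section~\ref{sec:super} proves survival for a positive exponent, and
Section~\ref{sec:crit} proves extinction otherwise. The two sections can be read
in either order.

\subsection{Definition and notation}

Fix $d\ge1$, rates $\kappa,\lambda>0$ and a probability distribution $q$ on
$\{0,1,2,\dots\}$ with
\[
m:=\sum_{k\ge0}kq(k)<\infty\qquad\text{and}\qquad q(1)<1 .
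\]
Start with one particle at the origin. Each particle performs a simple random
walk on $\Z^d$ with jump rate $\kappa$. After an exponential time of rate
$\lambda$ it is replaced, at its current site, by a number of children with law
$q$. All these choices are independent. Let $V(t)$ be the set of particles
present at time $t$. It is almost surely finite, and its mean size is
$e^{\lambda(m-1)t}$. For $v\in V(t)$ and $s\le t$, let $X(s,v)$ be the position
of the ancestor of $v$ at time $s$. A particle counts as its own ancestor and
descendant.

The \textbf{environment} $\omega\subseteq[0,\infty)\times\Z^d$ is independent of
the particles and has law $Q$. Under $Q$, the sets $\{t:(t,x)\in\omega\}$,
$x\in\Z^d$, are independent Poisson processes of rate one. The points of
$\omega$ are the \textbf{disasters}. We study
\[
Z(t):=\{v\in V(t):(s,X(s,v))\notin\omega\text{ for all }0\le s<t\},
\]
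and write $Z(t,x):=\{v\in Z(t):X(t,v)=x\}$. We say that $Z$ \textbf{survives}
if $Z(t)\ne\emptyset$ for all $t\ge0$.

The \textbf{quenched} law, for fixed $\omega$, is $P_\omega$, with expectation
$E_\omega$. The \textbf{annealed} law is $\P:=\int P_\omega\,Q(d\omega)$. The
symbol $\E$ stands for expectation under $\P$, and so also under $Q$ for
functions of $\omega$.

\subsection{Previous results about the one-particle model}

Let $X$ be a single simple random walk of jump rate $\kappa$ started at the
origin, and set
\[
S(t):=P_\omega\big((s,X(s))\notin\omega\text{ for all }0\le s<t\big).
\]
The exponent in the criterion is defined by the following result of
\cite{shiga}, also recalled in \cite[Section 1.2]{GJ}.

\begin{ttheorem}[Shiga]
For each $\kappa>0$ there is a finite constant $p(\kappa)$ such that
\begin{equation}\label{eq:shiga}
\lim_{t\to\infty}\frac1t\log S(t)=p(\kappa)\quad Q\text{-a.s.}
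\qquad\text{and}\qquad
\lim_{t\to\infty}\frac1t\E[\log S(t)]=p(\kappa).
\end{equation}
\end{ttheorem}

\subsection{The main result}

Put
\[
\gamma:=\lambda(m-1)+p(\kappa).
\]
The process is called subcritical, critical or supercritical according to
whether $\gamma<0$, $\gamma=0$ or $\gamma>0$. We prove Theorem~1.1 of \cite{GJ}
in the following form.

\begin{theorem}\label{thm:main}
If $\gamma>0$, then $P_\omega(Z\text{ survives})>0$ for $Q$-almost all $\omega$.
If $\gamma\le0$, then $P_\omega(Z\text{ survives})=0$ for $Q$-almost all
$\omega$. In particular,
\[
P_\omega(Z\text{ survives})>0\quad Q\text{-a.s.}
\quad\iff\quad\lambda(m-1)+p(\kappa)>0 .
\]
\end{theorem}

The exponential growth obtained in \cite{GJ} can be deduced from the theorem,
at every rate below $\gamma$.

\begin{corollary}\label{cor:growth}
If $0<a<\gamma$, then $\P$-almost surely
\[
\{Z\text{ survives}\}=\Big\{\liminf_{t\to\infty}e^{-at}|Z(t)|>0\Big\}.
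\]
\end{corollary}

Gantert and Junk also obtain local survival as a by-product of their proof.
That statement is not part of Theorem~\ref{thm:main}, and we do not reprove it.

\subsection{Some more notation and a zero-one law}

We write
\[
u(\omega):=P_\omega(Z\text{ survives}),\qquad
W(t,x):=E_\omega|Z(t,x)|,\qquad W(t):=E_\omega|Z(t)| .
\]
Given the genealogy, each ancestral line is a simple random walk of rate
$\kappa$. Hence $W(t)=e^{\lambda(m-1)t}S(t)$, and \eqref{eq:shiga} becomes
\begin{equation}\label{eq:rate}
\lim_{t\to\infty}\frac1t\log W(t)=\gamma\quad Q\text{-a.s.}
\qquad\text{and}\qquad
\lim_{t\to\infty}\frac1t\E[\log W(t)]=\gamma .
\end{equation}

The environment seen from $(t,x)$ is
$\theta_{t,x}\omega:=\{(s-t,y-x):(s,y)\in\omega,\ s\ge t\}$. For a function $f$
of the environment we abbreviate $f^{t,x}:=f\circ\theta_{t,x}$. The
\textbf{branching property} says that under $P_\omega$, given the process up to
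time $t$, the families of the particles in $Z(t)$ evolve independently, and the
family of a particle at $x$ is a translate of a process with law
$P_{\theta_{t,x}\omega}$.

Each $\theta_{t,x}\omega$ has law $Q$ and is independent of the disasters before
time $t$. Thus, if $(\mu(x))_{x\in\Z^d}$ is a random probability vector
determined by the disasters before time $t$, and $f$ is measurable and of
constant sign, then Tonelli's theorem gives
\begin{equation}\label{eq:average}
\E\Big[\sum_{x}\mu(x)f^{t,x}\Big]=\E[f].
\end{equation}

Finally we need a standard zero-one law. See \cite[Section 2.2]{CY} for its
discrete-time counterpart.

\begin{lemma}\label{lem:01}
If $\P(Z\text{ survives})>0$, then $u>0$ $Q$-almost surely.
\end{lemma}

\begin{proof}
Almost surely, the sites $0$ and $e_1=(1,0,\dots,0)$ carry finitely many
disasters during $[0,1]$, at distinct times in $(0,1)$. The initial particle
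avoids them if it steps to $e_1$ shortly before each disaster at $0$, steps back
shortly afterwards, and does nothing else up to time $1$. This has positive
probability, so $P_\omega(Z(1,0)\ne\emptyset)>0$ almost surely. By the branching
property,
\[
u\ge P_\omega(Z(1,0)\ne\emptyset)\,u^{1,0}.
\]
Hence $A:=\{u>0\}$ contains $\theta_{1,0}^{-1}A$ up to a null set. The map
$\theta_{1,0}$ shifts the i.i.d.\ sequence of unit time slices of $\omega$, so
it preserves $Q$ and is ergodic. Therefore $Q(A)\in\{0,1\}$, and $Q(A)>0$ by
assumption.
\end{proof}

\section{The supercritical case}\label{sec:super}

For $T>0$ and an integer $K\ge1$, consider the truncated means
\[
w_K(x):=E_\omega\big[|Z(T,x)|\,\1\{|Z(T)|\le K\}\big],
\qquad w_K:=\sum_x w_K(x)\le K .
\]
They depend only on the disasters before time $T$.

\begin{proposition}\label{prop:super}
If $\delta:=\E[\log w_K]>0$, then $\P(Z\text{ survives})\ge\delta/K$.
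\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} (supercritical case)]
Let $\gamma>0$. By \eqref{eq:rate} we can fix $T$ with $\E[\log W(T)]>0$. In
particular $\log S(T)$ is integrable. Considering the event that the initial
particle does not branch by time $T$, we see that $w_1\ge e^{-\lambda T}S(T)$,
so $\log w_1$ is integrable as well. Since $w_K\uparrow W(T)$ as $K\to\infty$,
monotone convergence yields a $K$ with $\E[\log w_K]>0$. Now apply
Proposition~\ref{prop:super} and Lemma~\ref{lem:01}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $h(a):=a/(1+Ka)$. For $a_1,\dots,a_K\in[0,1]$ with sum $s$ we have
\begin{equation}\label{eq:elem}
1-\prod_{i=1}^K(1-a_i)\ \ge\ 1-e^{-s}\ \ge\ \frac{s}{1+s}
\ =\ K\,h\Big(\frac sK\Big)\ \ge\ \sum_{i=1}^K h(a_i),
\end{equation}
where the last step is the concavity of $h$. Since $h(0)=0$, the resulting
inequality also holds for fewer than $K$ numbers.

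Set $u_n:=P_\omega(Z(nT)\ne\emptyset)$. We use the branching property at time
$T$, keep only the event $\{|Z(T)|\le K\}$, and apply \eqref{eq:elem}:
\[
u_{n+1}=E_\omega\Big[1-\prod_{v\in Z(T)}\big(1-u_n^{T,X(T,v)}\big)\Big]
\ \ge\ \sum_x w_K(x)\,h\big(u_n^{T,x}\big).
\]
As $\delta>0$, we have $w_K>0$ almost surely. Jensen's inequality for the
probability vector $\mu(x):=w_K(x)/w_K$ gives
\[
\log u_{n+1}\ \ge\ \log w_K+\sum_x\mu(x)\log h\big(u_n^{T,x}\big).
\]
Take expectations, using \eqref{eq:average} with $f=\log h(u_n)\le0$ and the
bound $\log h(a)\ge\log a-Ka$. The result is
\begin{equation}\label{eq:superstep}
\E[\log u_{n+1}]\ \ge\ \delta+\E[\log u_n]-K\,\E[u_n].
\end{equation}
Since $u_0=1$, this shows by induction that every $\E[\log u_n]$ is finite. But
$u_{n+1}\le u_n$, so \eqref{eq:superstep} forces $\E[u_n]\ge\delta/K$ for all
$n$. Finally, $\E[u_n]=\P(Z(nT)\ne\emptyset)$ decreases to
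$\P(Z\text{ survives})$.
\end{proof}

The corollary, which is not used elsewhere, follows by percolating the
genealogical tree, a device we take from Lyons \cite{lyons}.

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Let $G:=\{\liminf_{t}e^{-at}|Z(t)|>0\}$. Clearly $G$ implies survival. Remove
each particle, together with its future descendants, at an additional
independent rate $a$. What remains is a process $Z'\subseteq Z$ of the same
kind, with branching rate $\lambda+a$ and offspring law
$(\lambda q+a\delta_0)/(\lambda+a)$. Its exponent is $\gamma-a>0$, so it
survives with positive probability. Given the environment and the original
particles, each $v\in Z(t)$ lies in $Z'(t)$ with probability $e^{-at}$. The
conditional probability that $Z'$ survives is thus at most
$\inf_t e^{-at}|Z(t)|$. It follows that $\P(G)>0$.

Let $\mathcal F_n$ be generated by the disasters before time $n$ and the
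particles up to time $n$. Looking at the family of one particle of $Z(n)$, we
get $\P(G\mid\mathcal F_n)\ge\P(G)$ on $\{Z(n)\ne\emptyset\}$. By L\'evy's
zero-one law the left side tends to $\1_G$. So $G$ occurs almost surely on
survival.
\end{proof}

\section{The subcritical and the critical case}\label{sec:crit}

Call $v\in Z(n)$ \textbf{immortal} if it has a descendant in $Z(t)$ for every
$t\ge n$. Let $N(n)$ be the number of immortal particles in $Z(n)$, and put
\[
b(\omega):=P_\omega(N(1)\ge2).
\]

\begin{proposition}\label{prop:crit}
If $u>0$ $Q$-almost surely, then $\gamma\ge\E[b]\log2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} (subcritical and critical case)]
We assume $\P(Z\text{ survives})>0$ and show that $\gamma>0$. First, $q(k)>0$
for some $k\ge2$. Otherwise there would never be more than one particle, and its
line would end at rate $\lambda q(0)>0$. Consequently
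\[
c:=\P(|Z(1,0)|\ge2)>0,
\]
because with positive probability the origin has no disaster during $[0,1]$, the
initial particle splits into $k$ children, and no other jump or branching takes
place by time $1$. By the branching property,
\[
b\ \ge\ P_\omega(|Z(1,0)|\ge2)\,\big(u^{1,0}\big)^2 .
\]
The two factors are independent under $Q$, so
$\E[b]\ge c\,\E[u^2]\ge c\,\E[u]^2$. Lemma~\ref{lem:01} and
Proposition~\ref{prop:crit} now give
\begin{equation}\label{eq:quant}
\gamma\ \ge\ c\,\P(Z\text{ survives})^2\log2\ >\ 0 .
\end{equation}
Hence $\gamma\le0$ implies $\E[u]=0$, that is, $u=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $Y_n:=E_\omega[N(n)]$. Then $Y_0=u$ and $Y_n\le W(n)$.

For $v\in Z(n)$, let $N_v$ be the number of its immortal descendants in
$Z(n+1)$. Since $Z(n+1)$ is finite, $v$ is immortal if and only if $N_v\ge1$.
Therefore
\[
N(n+1)=\sum_{v\in Z(n)}N_v\ \ge\ N(n)+\sum_{v\in Z(n)}\1\{N_v\ge2\}.
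\]
Taking quenched expectations and using the branching property at time $n$, we
obtain
\begin{equation}\label{eq:critstep}
Y_{n+1}\ \ge\ Y_n+\sum_xW(n,x)\,b^{n,x}.
\end{equation}
In particular $W(n)\ge Y_n\ge u>0$ almost surely, and we may define
\[
B_n:=\sum_x\frac{W(n,x)}{W(n)}\,b^{n,x}\in[0,1].
\]
The weights depend only on the disasters before time $n$, so $\E[B_n]=\E[b]$ by
\eqref{eq:average}. From \eqref{eq:critstep}, the bound $W(n)\ge Y_n$ and the
inequality $1+s\ge2^s$ on $[0,1]$, we get
\[
Y_{n+1}\ \ge\ Y_n+W(n)B_n\ \ge\ Y_n(1+B_n)\ \ge\ Y_n\,2^{B_n}.
\]
Iterating,
\[
W(n)\ \ge\ Y_n\ \ge\ u\cdot2^{B_0+\dots+B_{n-1}}.
\]
Take logarithms and divide by $n$. Since $u>0$, the almost sure limit in
\eqref{eq:rate} gives
\[
\frac{\gamma}{\log2}\ \ge\ \limsup_{n\to\infty}\frac{B_0+\dots+B_{n-1}}{n}
\qquad Q\text{-a.s.}
\]
The averages on the right lie in $[0,1]$ and have mean $\E[b]$. By the reverse
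Fatou lemma, their limit superior has mean at least $\E[b]$. Taking expectations
proves the claim.
\end{proof}

\begin{remark}
The proof is quantitative. By \eqref{eq:quant}, in the supercritical case
$\P(Z\text{ survives})\le\sqrt{\gamma/(c\log2)}$, where
$c=\P(|Z(1,0)|\ge2)$ involves only the first unit of time.
\end{remark}

\begin{thebibliography}{99}

\bibitem{agresti}
A.~Agresti, \emph{On the extinction times of varying and random environment
branching processes}, J. Appl. Probab. \textbf{12} (1975), 39--46.

\bibitem{AN}
K.~B. Athreya and P.~E. Ney, \emph{Branching processes}, Springer, 1972.

\bibitem{BG}
C.~Bezuidenhout and G.~Grimmett, \emph{The critical contact process dies out},
Ann. Probab. \textbf{18} (1990), 1462--1482.

\bibitem{CSY}
F.~Comets, T.~Shiga and N.~Yoshida, \emph{Directed polymers in a random
environment: path localization and strong disorder}, Bernoulli \textbf{9}
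(2003), 705--723.

\bibitem{CY}
F.~Comets and N.~Yoshida, \emph{Branching random walks in space-time random
environment: survival probability, global and local growth rates}, J. Theoret.
Probab. \textbf{24} (2011), 657--687. arXiv:0907.0509.

\bibitem{FY}
R.~Fukushima and N.~Yoshida, \emph{On exponential growth for a certain class of
linear systems} (2012). arXiv:1205.6559.

\bibitem{GJ}
N.~Gantert and S.~Junk, \emph{A branching random walk among disasters},
Electron. J. Probab. \textbf{22} (2017), no.~67, 1--34. arXiv:1608.02440.

\bibitem{GM}
O.~Garet and R.~Marchand, \emph{The critical branching random walk in a random
environment dies out}, Electron. Commun. Probab. \textbf{18} (2013), no.~9,
1--15. arXiv:1211.3827.

\bibitem{lyons}
R.~Lyons, \emph{Random walks and percolation on trees}, Ann. Probab.
\textbf{18} (1990), 931--958.

\bibitem{shiga}
T.~Shiga, \emph{Exponential decay rate of survival probability in a disastrous
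random environment}, Probab. Theory Related Fields \textbf{108} (1997),
417--439.

\bibitem{SW}
W.~L. Smith and W.~E. Wilkinson, \emph{On branching processes in random
environments}, Ann. Math. Statist. \textbf{40} (1969), 814--827.

\end{thebibliography}
\end{document}
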